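\documentclass[12pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\tee}{\mathcal{T}}
\newcommand{\tbar}{\overline{\mathcal{T}}}
\newcommand{\obar}{\overline{\Omega}}
\newcommand{\yoo}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Exact tree systems and non-Asplund operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R:W\longrightarrow Z$ be an operator and let $K\subseteq Z^\ast$ be a bounded weak$^\ast$-analytic set such that $R^\ast(K)$ is non-separable. We construct vectors in $W$ and functionals in $K$ whose pairings reproduce exactly the order of a given tree. Brooker did this for $Z$ separable, $K$ absolutely convex and weak$^\ast$-compact, and trees of height at most $\omega$. We remove convexity, find the best constant, and show that the construction is always possible precisely for the countable trees of height less than $\omega^\omega$. As an application we determine all trees whose summation operator is a universal non-Asplund operator.
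\end{abstract}

\section{Introduction}

In his work on the Radon--Nikod\'ym property, Stegall \cite{Stegall1975} showed that if $X$ is separable, then every norm non-separable weak$^\ast$-$G_\delta$ set $K\subseteq X^\ast$ contains a Cantor set on which the indicator functions of the dyadic clopen sets are approximated, with summable errors, by a bounded sequence in $X$. He deduced that there is a \emph{universal} non-Asplund operator, that is, a non-Asplund operator which factors through every other one. We refer to \cite{Stegall1991,Dodos2011} for related structural results, and to \cite{BeanlandCausey,BrookerSzlenk} for universal operators in other classes.

Brooker removed the errors when $K$ is absolutely convex, and at the same time obtained bases of a subspace and of a quotient. Below, $\Omega$ is the tree of finite sequences of non-negative integers and $\tbar$ is the space of paths of a tree $\tee$; see Section~\ref{prelim}.

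\begin{theorem}[{\cite[Theorem~3.1]{Brooker}}]\label{brooker}
Suppose that $R:W\longrightarrow Z$ is an operator, $Z$ is separable, $K\subseteq Z^\ast$ is absolutely convex and weak$^\ast$-compact, and $R^\ast(K)$ has an uncountable $\epsilon$-separated subset. Let $\delta,\theta>0$, let $\tee$ be a downwards-closed subtree of $\Omega$, and let $(t_m)_{m<\omega}$ be an enumeration of $\tee$ compatible with its order. Then there are unit vectors $(w_t)_{t\in\tee}$ in $W$, numbers $c_t>\epsilon/(2+\theta)$ and a weak$^\ast$-continuous family $(z_p^\ast)_{p\in\tbar}$ in $K$ such that $\langle z_p^\ast,Rw_t\rangle$ is $c_t$ for $t\in p$ and is $0$ otherwise. Moreover $(w_{t_m})$ is a basic sequence, the image of $(Rw_{t_m})$ in $Z/\bigcap_t\ker z_t^\ast$ is a basis, and both basis constants are at most $1+\delta$.
\end{theorem}

Our main result, Theorem~\ref{main}, strengthens this in three ways.

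First, convexity is unnecessary, and compactness may be replaced by analyticity. In particular, Stegall's theorem holds with no error term under its original hypothesis. Separability of $Z$ is needed only for the conclusion about the quotient.

Second, we identify the best constant. We define a number $\rho=\rho(R^\ast(K))\geq\epsilon/2$ and show that, for every $R$ and $K$, it is the supremum of the attainable constants over any subtree of $\Omega$ with uncountably many branches. The conclusion about basic sequences holds below a related number $\rho_1\in[\epsilon/2,\rho]$, and need not hold up to $\rho$.

Third, we determine the whole range of trees. If $\tee$ is countable and $n\geq1$ is the least integer such that $\tee$ has height at most $\omega^n$, then every constant less than $\rho/n$ is attainable. For each such tree the factor $1/n$ is best possible. For every other tree, no positive constant is attainable even in the James tree space. Consequently, \emph{the summation operator of a tree is a universal non-Asplund operator if and only if the tree is countable, has height less than $\omega^\omega$, and has uncountably many branches.} This was proved for downwards-closed subtrees of $\Omega$ in \cite[Theorem~5.5]{Brooker}.

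The selection of functionals by a condensation argument is Stegall's idea. It was used in \cite[Lemma~6.2]{Brooker} to obtain constants near $1$, without the bases, when $K$ is a dual unit ball. Analytic subsets of duals are familiar from \cite{GT}. As in \cite{Brooker}, the bases come from the methods of Mazur and of Johnson and Rosenthal \cite{JR}. Convexity enters in \cite{Brooker} because the errors are removed by perturbing the functionals. We keep the functionals and correct the vectors, by inverting an operator on $\ell_1$. Transfinite trees are handled by a reordering lemma, in the spirit of the tree descriptions of spaces of continuous functions on ordinals \cite{Bourgain,RS} and of Fenwick's scheme for partial sums \cite{Fenwick}. Linear dependence on $n$ also occurs in the estimates of Candido and Galego \cite{CG} for the distance from $C[1,\omega^n]$ to $C[1,\omega]$.

Section~\ref{prelim} fixes notation and introduces $\rho$ and $\rho_1$. The main theorem is proved in Section~\ref{construction}. Section~\ref{sharp} shows that its constants are optimal and that the remaining hypotheses cannot be omitted. Section~\ref{universal} treats universal operators.

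\section{Notation and preliminaries}\label{prelim}

Scalars are real or complex, operators are bounded and linear, and subspaces are norm closed. We write $[C]$ for the closed linear span of $C$. If $G\subseteq W^\ast$ is a finite-dimensional subspace with annihilator $G_\perp\subseteq W$, then $\|f|_{G_\perp}\|=\dist(f,G)$ for $f\in W^\ast$. A subspace $Y\subseteq W^\ast$ is \emph{norming} if $\|w\|=\sup_{y\in B_Y}|\langle y,w\rangle|$ for all $w\in W$. A finite set $F$ in the unit ball of a space \emph{$a$-norms} a subspace $E$ of its dual or predual if $\|e\|\leq a\max_{f\in F}|\langle e,f\rangle|$ for all $e\in E$.

A subset of $Z^\ast$ is \emph{weak$^\ast$-analytic} if it is the image of a Polish space under a weak$^\ast$-continuous map. If $Z$ is separable, all bounded weak$^\ast$-Borel sets have this property. An operator $T:X\longrightarrow Y$ is \emph{Asplund} if $(T|_{X_0})^\ast$ has separable range for every separable subspace $X_0\subseteq X$. An operator $S$ \emph{factors through} $T$ if $S=VTU$ for some operators $U$ and $V$.

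A \emph{tree} is a non-empty partially ordered set $(\tee,\preceq)$ in which each set $\tee[\preceq t]=\{s\mid s\preceq t\}$ is well-ordered. The height of a node $t$ is the order type of $\tee[\prec t]$, and the height of $\tee$ is the least ordinal exceeding the heights of all nodes. The tree is \emph{rooted} if it has a least element. An enumeration $(t_m)_{m<\omega}$ of $\tee$ is \emph{compatible} if $t_l\preceq t_m$ implies $l\leq m$. Every countably infinite tree of height at most $\omega$ has one.

A \emph{path} is a non-empty downwards-closed chain, and a \emph{branch} is a maximal path. We identify a node $t$ with the path $\tee[\preceq t]$. The set $\tbar$ of all paths has the topology inherited from $\{0,1\}^\tee$, so the sets $V_s=\{p\in\tbar\mid s\in p\}$ are clopen. If $\tee$ is countable and rooted, then $\tbar$ is compact and metrisable. For downwards-closed subtrees of $\Omega$ this is the space $\tbar$ of \cite{Brooker} with its coarse wedge topology. We write $\partial\Omega=\obar\setminus\Omega$.

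A \emph{limit path} is a path $p$ with no largest element, and a \emph{top} of $p$ is a node $s$ with $\tee[\prec s]=p$. A tree is \emph{Hausdorff} if each limit path has at most one top. Trees of height at most $\omega$ are Hausdorff.

Every ordinal $0<\alpha<\omega^\omega$ is uniquely a sum $\omega^{k_1}+\dots+\omega^{k_l}$ with $k_1\geq\dots\geq k_l$. We put $o(\alpha)=k_l$.

\begin{definition}
Let $R:W\longrightarrow Z$ be an operator, $K\subseteq Z^\ast$ and $c>0$. A \emph{$c$-system for $(R,K)$ over $\tee$} consists of families $(w_t)_{t\in\tee}\subseteq B_W$ and $(z_p^\ast)_{p\in\tbar}\subseteq K$ such that
\[
\langle z_p^\ast,Rw_t\rangle=\begin{cases}c&\text{if }t\in p\\0&\text{if }t\notin p\end{cases},\qquad t\in\tee,\ p\in\tbar.
\]
The system is \emph{continuous} if $p\mapsto z_p^\ast$ is weak$^\ast$-continuous.
\end{definition}

\begin{definition}
A subset $B$ of a subspace $Y\subseteq W^\ast$ is \emph{$r$-large in $Y$} if, for every separable subspace $S\subseteq Y$, some $b\in B$ satisfies $\dist(b,S)>r$. For bounded $A\subseteq W^\ast$, let $\rho(A)$ be the supremum of the $r>0$ such that some subset of $A$ is $r$-large in some subspace $Y\subseteq W^\ast$, with $\sup\emptyset=0$. Define $\rho_1(A)$ in the same way, allowing only norming $Y$.
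\end{definition}

Clearly $\rho_1(A)\leq\rho(A)\leq\sup_{a\in A}\|a\|$.

\begin{proposition}\label{rho}
If $A$ has an uncountable $\epsilon$-separated subset, then $\rho_1(A)\geq\epsilon/2$. If $W^\ast$ is non-separable, then $\rho_1(B_{W^\ast})=1$.
\end{proposition}

\begin{proof}
Take $Y=W^\ast$. Let $r<r'<\epsilon/2$. If the separated set lay within distance $r$ of a subspace $S$, then $S$ would contain an uncountable $(\epsilon-2r')$-separated set, and so would be non-separable. The second assertion is Riesz's lemma.
\end{proof}

\section{Tree systems in analytic sets}\label{construction}

We can now state the main result.

\begin{theorem}\label{main}
Let $R:W\longrightarrow Z$ be an operator between Banach spaces, and let $K\subseteq Z^\ast$ be bounded and weak$^\ast$-analytic. Let $1\leq n<\omega$ and let $\tee$ be a countably infinite, rooted Hausdorff tree of height at most $\omega^n$. Suppose $\delta>0$ and $0<c<\rho(R^\ast(K))/n$. Then there are families $(w_t)_{t\in\tee}$ and $(z_p^\ast)_{p\in\tbar}$ with the following properties.
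\begin{itemize}
\item[(i)] They form a $c$-system for $(R,K)$ over $\tee$.
\item[(ii)] The system is continuous.
\item[(iii)] If $c<\rho_1(R^\ast(K))/n$, then $[w_t\mid t\in\tee]$ has a basis with constant at most $1+\delta$.
\item[(iv)] If $Z$ is separable, $Z_0=\bigcap_{t\in\tee}\ker z_t^\ast$ and $Q:Z\longrightarrow Z/Z_0$ is the quotient map, then $Z/Z_0=[QRw_t\mid t\in\tee]$, and this space has a basis with constant at most $1+\delta$.
\end{itemize}
If $n=1$ and a compatible enumeration $(t_m)$ of $\tee$ is given, then the bases in (iii) and (iv) may be taken to be $(w_{t_m})$ and $(QRw_{t_m})$.
\end{theorem}

To recover Theorem~\ref{brooker}, take $n=1$ and $\epsilon/(2+\theta)<c<\epsilon/2$, use Proposition~\ref{rho}, and normalise the vectors. To obtain Stegall's theorem with no error, take $R$ to be the identity, $K$ a bounded non-separable $G_\delta$ part of the given set, and $\tee$ the dyadic tree. On the Cantor set of functionals indexed by branches, the vectors $w_t/c$ are then exactly the indicator functions of the dyadic clopen sets.

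The following lemma reduces the theorem to the case $n=1$. Statements such as $s^\sharp\in p$ are taken to be false when $s^\sharp$ is undefined.

\begin{lemma}\label{reorder}
Let $\tee$ be as in Theorem~\ref{main}. There is a partially defined map $s\mapsto s^\sharp$ from $\tee$ to $\tee$ such that:
\begin{itemize}
\item[(a)] $s\prec s^\sharp$ whenever $s^\sharp$ is defined, and the $n$-th iterate of the map is nowhere defined;
\item[(b)] declaring $s\preceq't$ when $s\preceq t$ and $s^\sharp\npreceq t$ makes the set $\tee$ into a rooted tree $\tee'$ of height at most $\omega$;
\item[(c)] the formula $\phi(p)=\{s\in p\mid s^\sharp\notin p\}$ defines a continuous map from $\tbar$ to $\overline{\tee'}$ which fixes every node.
\end{itemize}
\end{lemma}

\begin{proof}
List the nodes as $\tau_0,\tau_1,\dots$ in any order, and call the non-empty sets of the form
\[
\tee[\preceq\tau_j]\setminus\bigcup_{i<j}\tee[\preceq\tau_i]
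\]
\emph{pieces}. The pieces partition $\tee$. Each is a final segment of some $\tee[\preceq\tau_j]$, so it has a largest element and has order type less than $\omega^n$. The \emph{position} of a node is the order type of the set of its predecessors within its piece.

For $0<\alpha<\omega^n$ put $\alpha^\sharp=\alpha+\omega^{o(\alpha)+1}$. If $s$ has position $\alpha>0$ and the piece of $s$ has a node at position $\alpha^\sharp$, let $s^\sharp$ be that node. Otherwise leave $s^\sharp$ undefined. Since $o(\alpha^\sharp)=o(\alpha)+1$, assertion (a) holds.

We claim that, for every path $p$,
\begin{equation}\label{down}
s\preceq't\ \text{ and }\ t\in\phi(p)\quad\Longrightarrow\quad s\in\phi(p).
\end{equation}
If not, then $s^\sharp\in p$ and $s\prec t\prec s^\sharp$. Thus $t$ lies in the piece of $s$. If $s$ has position $\alpha$, then $t$ has position $\alpha+\xi$ with $0<\xi<\omega^{o(\alpha)+1}$. As $o(\alpha+\xi)\leq o(\alpha)$, we have
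\[
(\alpha+\xi)^\sharp\leq\alpha+\xi+\omega^{o(\alpha)+1}=\alpha^\sharp.
\]
Hence $t^\sharp$ is defined and $t^\sharp\preceq s^\sharp$. This gives $t^\sharp\in p$, contrary to $t\in\phi(p)$.

By definition, $s\preceq't$ if and only if $s\in\phi(\tee[\preceq t])$. So (\ref{down}) shows that $\preceq'$ is transitive, and hence a partial order. If $s\preceq t$ both lie in $\phi(p)$, then $s\preceq't$. Also, $\phi(p)$ contains the root. Thus $\phi(p)$ is a non-empty downwards-closed $\preceq'$-chain. The map $\phi$ is continuous because membership of $s$ in $\phi(p)$ depends on at most two coordinates of $p$.

It remains to show that $\phi(\tee[\preceq t])$ is finite. The path $\tee[\preceq t]$ meets only finitely many pieces. Let $A$ be one of them. The initial segment $A\cap\tee[\preceq t]$ of $A$ has a largest element. Indeed, otherwise it would generate a limit path having one top in $A\setminus\tee[\preceq t]$ and another in $\tee[\preceq t]$. Let $\beta$ be the position of this largest element.

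If $s\in A$ has position $\alpha>0$ and $s\preceq't$, then $\alpha\leq\beta<\alpha^\sharp$. Hence $\beta=\alpha+\xi$ with $\xi<\omega^{o(\alpha)+1}$. This makes $\alpha$ a partial sum of the expansion of $\beta$ as a non-increasing sum of powers of $\omega$, and there are only finitely many of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that the case $n=1$ is known. Apply it to the tree $\tee'$ of Lemma~\ref{reorder}, with $nc$ in place of $c$, to obtain families $(\widetilde w_t)$ and $(\widetilde z_q^\ast)$. Put
\[
z_p^\ast=\widetilde z_{\phi(p)}^\ast,\qquad
w_s=\frac1n\big(\widetilde w_s+\widetilde w_{s^\sharp}+\widetilde w_{s^{\sharp\sharp}}+\cdots\big),
\]
where the sum has at most $n$ terms. If $s\in p$, exactly one of $s,s^\sharp,s^{\sharp\sharp},\dots$ belongs to $\phi(p)$, namely the last one in $p$. If $s\notin p$, none does. This proves (i), and (ii) follows from the continuity of $\phi$. We have $\widetilde w_s=n(w_s-w_{s^\sharp})$, omitting the last term if it is undefined, so the two families of vectors have the same span. Also $z_t^\ast=\widetilde z_t^\ast$ for every node $t$. Hence (iii) and (iv) hold.

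From now on let $n=1$. Fix a compatible enumeration $(t_m)_{m<\omega}$, and for $m\geq1$ let $m^-$ be the index of the immediate predecessor of $t_m$. Choose $r>c$, a set $L\subseteq K$ and a subspace $Y\subseteq W^\ast$ such that $R^\ast(L)$ is $r$-large in $Y$. In the situation of (iii), choose $Y$ to be norming. Let $\pi$ be a weak$^\ast$-continuous map of a complete separable metric space $(P,d)$ onto $K$. If $Z$ is separable, fix a dense sequence $(\zeta_m)_{m<\omega}$ in $Z$.

Put $D=2\|R\|\sup_{z^\ast\in K}\|z^\ast\|$. Choose $\eta>0$ so small that $r(1-\eta)\geq c$ and, with $\eta'=2\eta D/c$,
\begin{equation}\label{eta}
(1+\eta)(1+\eta')+\eta'\leq1+\delta,\qquad(1+\eta)(1+\eta\|R\|/c)\leq1+\delta.
\end{equation}

We shall construct points $y_m\in\pi^{-1}(L)$, vectors $x_m\in W$, and increasing sequences of finite sets $F_m\subseteq Z$ and $H_m\subseteq B_Y$, with $F_0=H_0=\emptyset$. Write $z_m^\ast=\pi(y_m)$, $v_0^\ast=z_0^\ast$, and $v_m^\ast=z_m^\ast-z_{m^-}^\ast$ for $m\geq1$. The following will hold for every $m$.
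\begin{itemize}
\item[(I)] If $m\geq1$, then $d(y_m,y_{m^-})<2^{-m}$, and $|\langle v_m^\ast,\zeta\rangle|<\eta2^{-m}$ for $\zeta\in F_m$.
\item[(II)] $\|x_m\|\leq1/r$ and $\langle v_m^\ast,Rx_m\rangle=1$. Moreover, $x_m$ is annihilated by $H_m$ and by $R^\ast v_i^\ast$ for $i<m$.
\item[(III)] $Rx_m\in F_{m+1}$. If $Z$ is separable, then $\zeta_m\in F_{m+1}$, and $F_{m+1}\cap B_Z$ $(1+\eta)$-norms $[v_0^\ast,\dots,v_m^\ast]$.
\item[(IV)] If $Y$ is norming, then $H_{m+1}$ $(1+\eta)$-norms $[x_0,\dots,x_m]$.
\end{itemize}
We first deduce the theorem from these conditions, and carry out the construction afterwards.

\emph{Correction of the vectors.} Define $U:\ell_1\longrightarrow W$ by $Ue_m=x_m$, so that $\|U\|\leq1/r$. By (I)--(III), the matrix $(\langle v_i^\ast,Rx_m\rangle)_{i,m}$ defines an operator $I+N$ on $\ell_1$, where
\[
\|Ne_m\|\leq\sum_{i>m}\eta2^{-i}=\eta2^{-m}.
\]
In particular $\|N\|\leq\eta<1$. Put $u_m=U(I+N)^{-1}e_m$. For $\xi\in\ell_1$, the number $\langle v_i^\ast,RU\xi\rangle$ is the $i$-th coordinate of $(I+N)\xi$. Also $u_m-x_m=-U(I+N)^{-1}Ne_m$. Therefore
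\begin{equation}\label{exact}
\langle v_i^\ast,Ru_m\rangle=\delta_{im},\qquad\|u_m\|\leq1/c,\qquad\|u_m-x_m\|\leq\eta2^{-m}/c.
\end{equation}
Set $w_{t_m}=cu_m$.

\emph{Proof of (i) and (ii).} For $p\in\tbar$, let $y_p$ be the limit of the points $y_m$ as $t_m$ increases through $p$. This limit exists by (I). Put $z_p^\ast=\pi(y_p)\in K$. Since $z_m^\ast=\sum_{t_i\preceq t_m}v_i^\ast$, assertion (i) for finite paths follows from (\ref{exact}). For infinite paths it follows on taking weak$^\ast$ limits.

If $t_j$ is the largest element of $p\cap\{t_0,\dots,t_l\}$, then $d(y_p,y_j)\leq2^{-l}$ by (I). So if two paths $p$ and $q$ have the same intersection with $\{t_0,\dots,t_l\}$, then $d(y_p,y_q)\leq2^{1-l}$. This proves (ii).

\emph{Proof of (iii).} Let $u=\sum a_mu_m$ be a finite sum, and put $x=\sum a_mx_m$. By (\ref{exact}), $|a_m|\leq D\|u\|$ for all $m$, and hence
\[
\sum_m|a_m|\,\|u_m-x_m\|\leq\eta'\|u\|.
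\]
By (II) and (IV), $\|\sum_{m\leq l}a_mx_m\|\leq(1+\eta)\|x\|$ for every $l$. Thus, by (\ref{eta}),
\[
\Big\|\sum_{m\leq l}a_mu_m\Big\|\leq(1+\eta)(1+\eta')\|u\|+\eta'\|u\|\leq(1+\delta)\|u\|.
\]

\emph{Proof of (iv).} Note that $Z_0=\bigcap_i\ker v_i^\ast$. Define projections $P_m$ on $Z/Z_0$ by
\[
P_mQz=\sum_{i\leq m}\langle v_i^\ast,z\rangle QRu_i.
\]
Let $\zeta\in F_{m+1}$. By (I), the series $\sum_i\langle v_i^\ast,\zeta\rangle Ru_i$ converges absolutely. By (\ref{exact}), its sum differs from $\zeta$ by an element of $Z_0$. Consequently
\[
Q\zeta\in[QRu_i\mid i<\omega]\qquad\text{and}\qquad\|Q\zeta-P_mQ\zeta\|\leq\eta\|R\|/c.
\]
Applied to the vectors $\zeta_m$, the first relation shows that $Z/Z_0=[QRu_i\mid i<\omega]$.

Now let $v^\ast\in(Z/Z_0)^\ast=Z_0^\perp$. Then $P_m^\ast v^\ast\in[v_0^\ast,\dots,v_m^\ast]$, so (III) and the second relation give
\[
\|P_m^\ast v^\ast\|\leq(1+\eta)\max_{\zeta\in F_{m+1}\cap B_Z}|\langle v^\ast,P_mQ\zeta\rangle|\leq(1+\eta)(1+\eta\|R\|/c)\|v^\ast\|.
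\]
Hence $\|P_m\|\leq1+\delta$ for all $m$, which proves (iv).

\emph{The construction.} Put $M=\pi^{-1}(L)$. Call $A\subseteq M$ \emph{negligible} if there is a separable subspace $S\subseteq Y$ with $\dist(R^\ast\pi(y),S)\leq r$ for all $y\in A$. A countable union of negligible sets is negligible, while $M$ is not negligible. Let $M'$ consist of the points of $M$ which have no negligible neighbourhood in $M$. Since $M$ is second countable, $M\setminus M'$ is negligible. So $M'$ is non-empty, and none of its non-empty relatively open subsets is negligible.

We choose every $y_m$ in $M'$. Suppose that $F_m$, $H_m$, and the $y_i$ and $x_i$ for $i<m$, have been chosen. Let
\[
G=[H_m\cup\{R^\ast z_i^\ast\mid i<m\}]\subseteq Y.
\]
The choices of $y_m\in M'$ which satisfy (I) form a non-empty relatively open subset of $M'$: it contains $y_{m^-}$ if $m\geq1$, and it is all of $M'$ if $m=0$. We may therefore choose $y_m$ in this set with $\dist(R^\ast z_m^\ast,G)>r$. There is then $x_m\in G_\perp$ with $\|x_m\|\leq1/r$ and $\langle z_m^\ast,Rx_m\rangle=1$, which gives (II). Finally, finite sets $F_{m+1}\supseteq F_m$ and $H_{m+1}\supseteq H_m$ satisfying (III) and (IV) exist by compactness of finite-dimensional spheres.
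\end{proof}

For conclusion (i), only the cardinality and the height of the tree matter.

\begin{corollary}\label{alltrees}
Let $R$, $K$, $n$ and $c$ be as in Theorem~\ref{main}, and let $\tee$ be any countable tree of height at most $\omega^n$. Then there is a $c$-system for $(R,K)$ over $\tee$. It can be chosen continuous if every limit path of $\tee$ has only finitely many tops.
\end{corollary}

\begin{proof}
By adding a root, and infinitely many immediate successors of that root, we may assume that $\tee$ is rooted and infinite. Let $\tee^+$ consist of the nodes of $\tee$ together with the limit paths that have a top, all regarded as paths and ordered by inclusion. This is a countable rooted Hausdorff tree. The height of each old node increases by at most one, so $\tee^+$ has height at most $\omega^n$.

Apply Theorem~\ref{main} to $\tee^+$. Keep the vectors indexed by $\tee$, and assign to $q\in\tbar$ the functional indexed by the downward closure $q^+$ of $q$ in $\tee^+$. A new node belongs to $q^+$ exactly when one of its tops belongs to $q$. Hence $q\mapsto q^+$ is continuous under the stated finiteness condition.
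\end{proof}

\section{Sharpness of the constants and hypotheses}\label{sharp}

We begin by showing that, for trees of height at most $\omega$ with uncountably many branches, $\rho$ is the best constant for every individual pair $(R,K)$.

\begin{proposition}\label{converse}
Suppose that $K$ is bounded and that there is a $c$-system for $(R,K)$ over a tree with uncountably many branches. Then $c\leq\rho(R^\ast(K))$.
\end{proposition}

\begin{proof}
Let $B$ be the set of functionals $R^\ast z_b^\ast$, where $b$ is a branch. For each branch $b$, let $w_b^{\ast\ast}\in B_{W^{\ast\ast}}$ be a weak$^\ast$ cluster point of the net $(w_t)_{t\in b}$. It takes the value $c$ at $R^\ast z_b^\ast$ and vanishes on the other elements of $B$. Every separable subspace of $[B]$ lies in the closed span of countably many elements of $B$. So $B$ is $r$-large in $[B]$ for all $r<c$.
\end{proof}

Next we consider the dependence on the tree. Define $\sigma:\ell_1(\Omega)\longrightarrow C(\obar)$ by $\sigma e_t=\chi_{V_t}$. Let $K_1$ be the unit ball of $C(\obar)^\ast$, and let $K_0\subseteq K_1$ be the set of Dirac measures. Both sets are weak$^\ast$-compact.

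We have $\sigma^\ast\delta_p=\chi_p$, so $Y=[\sigma^\ast(K_0)]$ contains $c_0(\Omega)$ and is norming. For $b\in\partial\Omega$, taking the limit along $b$ defines a norm-one functional on $Y$ which is $1$ at $\chi_b$ and $0$ at every other $\chi_p$. Arguing as in Proposition~\ref{converse}, we get
\[
\rho_1(\sigma^\ast(K_i))=\rho(\sigma^\ast(K_i))=1,\qquad i=0,1.
\]

\begin{theorem}\label{lower}
Let $\tee$ be a countable tree and let $1\leq n<\omega$.
\begin{itemize}
\item[(a)] If $\tee$ contains a chain of type $\omega^n$, then every $c$-system for $(\sigma,K_1)$ over $\tee$ has $c\leq1/n$.
\item[(b)] If $\tee$ contains a chain of type $\omega^n+1$, then every $c$-system for $(\sigma,K_0)$ over $\tee$ has $c\leq1/(n+1)$.
\item[(c)] If some limit path of $\tee$ has infinitely many tops, then for no $c>0$ is there a continuous $c$-system for $(\sigma,K_0)$ over $\tee$.
\end{itemize}
\end{theorem}

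Suppose that $n\geq1$ is least such that $\tee$ has height at most $\omega^n$. If $n\geq2$, then $\tee$ contains a chain of type $\omega^{n-1}+1$, so (b) gives $c\leq1/n$. If $n=1$ this bound is trivial. Thus \emph{the factor $1/n$ in Corollary~\ref{alltrees} is optimal for every tree}. By (c), the condition for continuity in that corollary is also optimal.

By (a), the factor $1/n$ remains optimal for absolutely convex $K$ when $\tee$ contains a chain of type $\omega^n$. For the other trees with $n\geq2$, the best factor for absolutely convex $K$ lies between $1/n$ and $1/(n-1)$. We do not determine it.

The proof requires a compactness lemma. Fix a free ultrafilter $\yoo$ on $\mathbb N$, and write $\lim_m$ for limits along $\yoo$. Put $V_b=\{b\}$ for $b\in\partial\Omega$. For $\mu\in C(\obar)^\ast$ and $g\in\ell_1(\obar)$ define
\[
\langle\mu,g\rangle=\sum_{u\in\obar}g(u)\mu(V_u).
\]
For $g\in\ell_1(\Omega)$ this equals $\langle\mu,\sigma g\rangle$.

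\begin{lemma}\label{limit}
Let $(g_m)$ be bounded in $\ell_1(\obar)$, let $a_m=g_m|_{\partial\Omega}$, and let $a=\lim_ma_m$ coordinatewise. Then there is $g\in\ell_1(\obar)$ such that $\langle\mu,g\rangle=\lim_m\langle\mu,g_m\rangle$ for every measure $\mu$, and
\[
\|g\|\leq\lim_m\big(\|g_m\|-\|a_m-a\|\big).
\]
\end{lemma}

\begin{proof}
Put $y_m=g_m|_\Omega$ and let $y=\lim_my_m$ coordinatewise. For $b\in\partial\Omega$ define
\[
h(b)=\lim_m\sum_{t\in b}(y_m-y)(t).
\]
Any finitely many branches are pairwise disjoint outside a finite set, so $\|h\|_1\leq\lim_m\|y_m-y\|$. Let $g=y+a+h$. Coordinatewise convergence in $\ell_1$ gives
\[
\lim_m\|y_m\|=\|y\|+\lim_m\|y_m-y\|,\qquad\lim_m\|a_m\|=\|a\|+\lim_m\|a_m-a\|,
\]
and the norm estimate follows.

By the definition of $h$, we have $\langle\mu,g\rangle=\lim_m\langle\mu,g_m\rangle$ when $\mu=\delta_b$ with $b\in\partial\Omega$. The same therefore holds for norm-convergent series of multiples of such measures. It remains to consider $\mu$ with no atoms in $\partial\Omega$. For $\epsilon>0$, the set $\{t\in\Omega\mid|\mu|(V_t)\geq\epsilon\}$ is downwards closed, is finitely branching, and has no infinite branch. By K\"onig's lemma it is finite. Hence $(\mu(V_t))_{t\in\Omega}\in c_0(\Omega)$, and $\lim_m\langle\mu,g_m\rangle=\langle\mu,y\rangle=\langle\mu,g\rangle$.
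\end{proof}

Put $\Lambda=\omega^n$. For a limit ordinal $\lambda\leq\Lambda$ with $o(\lambda)=k$, write $\lambda=\gamma+\omega^k$, where $\gamma$ is the sum of the other terms of its expansion. Put $\lambda_m=\gamma+\omega^{k-1}m$ for $m\geq1$. These ordinals increase to $\lambda$, and $o(\lambda_m)=k-1$.

\begin{proof}[Proof of Theorem~\ref{lower}]
(a) Index the chain by the ordinals less than $\Lambda$. For successor $\alpha<\Lambda$, let $g_\alpha$ and $\mu_\alpha$ be the vector and the measure attached to the $\alpha$-th node. For limit $\lambda\leq\Lambda$ we define $g_\lambda$ and $\mu_\lambda$ by induction on $o(\lambda)$. Let $\mu_\lambda$ be the weak$^\ast$ limit of $(\mu_{\lambda_m})$ along $\yoo$, and let $g_\lambda$ be obtained from $(g_{\lambda_m})$ by Lemma~\ref{limit}. Then
\begin{equation}\label{triangle}
\langle\mu_\beta,g_\alpha\rangle=\begin{cases}c&\text{if }\alpha\leq\beta\\0&\text{if }\alpha>\beta\end{cases},\qquad1\leq\alpha,\beta\leq\Lambda.
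\end{equation}
For successor $\alpha$ this follows by induction on $o(\beta)$, since $\sigma g_\alpha$ is continuous. The general case then follows by induction on $o(\alpha)$.

For limit $\lambda$ define $\nu_\lambda\in\ell_1(\partial\Omega)$ by
\[
\nu_\lambda(b)=\mu_\lambda(\{b\})-\lim_m\mu_{\lambda_m}(\{b\})=\lim_{t\in b}\lim_m\mu_{\lambda_m}(V_t\setminus\{b\}).
\]
The second expression shows that $\|\nu_\lambda\|_\infty\leq1$. For every $g\in\ell_1(\obar)$ we have
\[
\langle\mu_\lambda,g\rangle-\lim_m\langle\mu_{\lambda_m},g\rangle=\sum_{b\in\partial\Omega}\nu_\lambda(b)g(b),
\]
as one checks on unit vectors. With (\ref{triangle}) this gives
\begin{equation}\label{jump}
\sum_{b\in\partial\Omega}\nu_\lambda(b)g_\alpha(b)=\begin{cases}c&\text{if }\alpha=\lambda\\0&\text{if }\alpha\neq\lambda.\end{cases}
\end{equation}

We claim that, for every limit $\lambda\leq\Lambda$,
\begin{equation}\label{loss}
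\|g_\lambda\|\leq1-(o(\lambda)-1)c.
\end{equation}
This is clear if $o(\lambda)=1$. If $o(\lambda)\geq2$, put $a_m=g_{\lambda_m}|_{\partial\Omega}$ and let $a=\lim_ma_m$ coordinatewise. Since $\nu_{\lambda_m}\in c_0(\partial\Omega)$, equation (\ref{jump}) shows that $\nu_{\lambda_m}$ annihilates $a$. It takes the value $c$ at $a_m$, so $\|a_m-a\|\geq c$ for every $m$. Now (\ref{loss}) follows from Lemma~\ref{limit} and the inductive hypothesis.

Finally, (\ref{jump}) gives $c\leq\|g_\Lambda\|\leq1-(n-1)c$, which proves (a).

(b) Apply the same construction to the first $\omega^n$ nodes of the chain. All the $\mu_\beta$ are now Dirac measures; write $\mu_\Lambda=\delta_u$. The two expressions for $\nu_\Lambda$ give $0\leq\nu_\Lambda(b)\leq\delta_u(\{b\})$. By (\ref{jump}), it follows that $u\in\partial\Omega$ and $|g_\Lambda(u)|\geq c$.

Let $w$ and $\delta_{u'}$ be attached to the last node of the chain. Then $\langle\delta_{u'},w\rangle=c$ and $\langle\delta_u,w\rangle=0$, so $u'\neq u$. Moreover $\langle\delta_{u'},g_\alpha\rangle=c$ for all $\alpha$, by induction on $o(\alpha)$. The sum defining $\langle\delta_{u'},g_\Lambda\rangle$ does not involve the coordinate $u$. Thus $\|g_\Lambda\|\geq2c$, and (\ref{loss}) gives $(n+1)c\leq1$.

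(c) Suppose that there is such a system. Let $(s_j)$ be distinct tops of a limit path $p$, and let $(t_j)$ be strictly increasing and cofinal in $p$. Both sequences converge to $p$ in $\tbar$. Apply Lemma~\ref{limit} to $(w_{t_m})$ to obtain $g$ with
\[
\langle z_{t_j}^\ast,g\rangle=0\quad\text{and}\quad\langle z_{s_j}^\ast,g\rangle=c\qquad\text{for all }j.
\]
The function $u\mapsto\langle\delta_u,g\rangle$ is the sum of a continuous function and an element of $\ell_1(\partial\Omega)$. It therefore has the same limit along any two sequences of distinct points of $\obar$ that converge to the same point. The Dirac measures $z_{t_j}^\ast$ and $z_{s_j}^\ast$ provide two such sequences, a contradiction.
\end{proof}

The obstruction at height $\omega^\omega$ occurs even for an identity operator. The James tree space $JT$ \cite{James} is the completion of the finitely supported functions on the dyadic tree under the norm
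\[
\|x\|=\sup\Big(\sum_i\Big|\sum_{t\in S_i}x(t)\Big|^2\Big)^{1/2},
\]
the supremum being over families of pairwise disjoint segments $S_i$. Let $B\subseteq JT^\ast$ be the closed span of the coordinate functionals. Lindenstrauss and Stegall \cite{LS} proved that $B^\ast=JT$ and that $JT^\ast/B$ is isomorphic to a non-separable Hilbert space.

\begin{proposition}\label{jt}
If $\tee$ contains a chain of type $\omega^n$, where $1\leq n<\omega$, then every $c$-system for $(Id_{JT},B_{JT^\ast})$ over $\tee$ has $c\leq2/\sqrt n$.
\end{proposition}

\begin{proof}
Restriction to $B$ defines a projection $P:JT^{\ast\ast}\longrightarrow JT$ whose kernel $B^\perp$ is reflexive. If $Q_l$ is the projection of $JT$ onto the first $l$ levels, then $\|x\|^2\geq\|Q_lx\|^2+\|x-Q_lx\|^2$. Letting $l\to\infty$, we see that if $(y_m)$ is bounded and $y=\lim_my_m$ coordinatewise, then
\begin{equation}\label{auc}
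\|y\|^2+\lim_m\|y_m-y\|^2\leq\lim_m\|y_m\|^2.
\end{equation}

For successor $\alpha<\Lambda$, let $g_\alpha$ and $f_\alpha$ be the vector and the functional attached to the $\alpha$-th node of the chain. For limit $\lambda\leq\Lambda$, let $g_\lambda$ be the weak$^\ast$ limit of $(g_{\lambda_m})$ in $JT^{\ast\ast}$ along $\yoo$. For successor $\beta$, the pairing of $g_\alpha$ with $f_\beta$ is $c$ if $\alpha\leq\beta$ and is $0$ otherwise. It suffices to prove
\[
\|Pg_\lambda\|^2\leq1-o(\lambda)c^2/4,\qquad1\leq\lambda\leq\Lambda.
\]
This is clear if $o(\lambda)=0$.

Let $\lambda$ be a limit ordinal. Put $y_m=Pg_{\lambda_m}$ and $y=Pg_\lambda$, so that $y=\lim_my_m$ coordinatewise. Let $d=\lim_m\|y_m-y\|$, and let $h$ be the weak limit of $(g_{\lambda_m}-y_m)$ in $B^\perp$ along $\yoo$. For every $F\in B_{JT^{\ast\ast\ast}}$ we have
\[
\big|\lim_mF(g_{\lambda_m})-F(y+h)\big|\leq d.
\]
Taking $F=f_{\lambda_j+1}$ gives $|f_{\lambda_j+1}(y+h)|\leq d$ for every $j$. Now let $F$ be a weak$^\ast$ cluster point of these functionals in $JT^{\ast\ast\ast}$. Then $|F(y+h)|\leq d$, while $F(g_{\lambda_m})=c$ for every $m$. Hence $c\leq2d$, and (\ref{auc}) completes the induction.
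\end{proof}

We end this section with three examples. They show that analyticity of $K$, separability of $Z$ in (iv), and the restriction on $c$ in (iii) cannot be omitted from Theorem~\ref{main}.

\begin{example}
Let $R=Id_{\ell_\infty}$ and $K=B_{\ell_\infty^\ast}$, so that $\rho_1(K)=1$. In a continuous system over $\Omega$, the sequence $(z_t^\ast)_{t\in b}$ converges weak$^\ast$ to $z_b^\ast$ for each $b\in\partial\Omega$. A weak$^\ast$ cluster point of $(w_t)_{t\in b}$ shows that it does not converge weakly. This is impossible, since weak$^\ast$-convergent sequences in $\ell_\infty^\ast$ converge weakly \cite{Grothendieck}.
\end{example}

\begin{example}
Let $Z$ be the space of non-atomic measures on $[0,1]$, let $R=Id_Z$, and let $K$ consist of the functionals $\mu\mapsto\mu([0,x])$ for $x\in[0,1]$. Then $K$ is weak$^\ast$-homeomorphic to $[0,1]$, and its points are at mutual distance $1$.

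The functionals of a continuous system over $\Omega$ correspond to an uncountable closed set $F\subseteq[0,1]$. The space $Z_0$ consists of the measures whose distribution functions vanish on $F$. The norm of a non-atomic measure supported on $F$ is the variation of its distribution function over $F$. Hence $Q$ is isometric on the non-separable space of all such measures, and $Z/Z_0$ has no basis.
\end{example}

\begin{example}
Over the reals, give $W=C(\obar)\oplus\mathbb R$ the norm
\[
\|(f,a)\|=\inf_{x\in\ell_1(\Omega)}\Big(\|x\|+2\|f-\sigma x\|+2\Big|a-\sum_tx(t)\Big|\Big),
\]
which lies between $\max(\|f\|,|a|)$ and $2\|f\|+2|a|$. Let $R(f,a)=f$. The vectors $(\chi_{V_t},1)$ and the Dirac measures form a $1$-system, so $\rho(R^\ast(K_0))=1$.

Consider any $(1-\theta)$-system for $(R,K_0)$ over $\Omega$, with $\theta>0$ small, and any enumeration of $\Omega$. Fix an integer $N\geq1/\theta$ and take $2N$ immediate successors of the root, in the order of the enumeration. Denote their vectors by $(f_j,a_j)$ and their functionals by $\delta_{p_j}$. Choose $x_j$ for which the expression in the infimum is at most $1+\theta$. Since $f_j(p_j)=1-\theta$, we get
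\[
\Big(\|x_j\|-\sum_{t\in p_j}x_j(t)\Big)+\|f_j-\sigma x_j\|+2\Big|a_j-\sum_tx_j(t)\Big|\leq2\theta.
\]
So, up to errors $O(\theta)$ with absolute constants, $x_j$ is a positive unit vector supported in $p_j$, $f_j=\sigma x_j$ and $a_j=1$.

For $i\neq j$ we have $f_j(p_i)=0$, and for fixed $j$ the sets $p_j\cap p_i$ are nested. With a further error $O(\theta)$, we may thus take $x_j$ to be supported in $p_j\setminus\bigcup_{i\neq j}p_i$. The functions $\sigma x_j$ are then disjointly supported. It follows that the average of the first $N$ vectors and the average of the last $N$ vectors are both within $O(\theta)$ of $(0,1)$. The basis constant of the enumerated family is therefore at least a constant multiple of $1/\theta$.
\end{example}

\section{Universal non-Asplund operators}\label{universal}

Following \cite{Brooker}, the \emph{summation operator} $\Sigma_\tee:\ell_1(\tee)\longrightarrow\ell_\infty(\tee)$ of a tree is given by $(\Sigma_\tee x)(t)=\sum_{s\preceq t}x(s)$. For rooted $\tee$, define $\sigma_\tee:\ell_1(\tee)\longrightarrow C(\tbar)$ by $\sigma_\tee e_t=\chi_{V_t}$. Restricting functions to the nodes shows that $\Sigma_\tee$ factors through $\sigma_\tee$.

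For an operator $T:X\longrightarrow Y$ put
\[
a(T)=\sup\big\{\rho\big((T|_{X_0})^\ast(B_{Y^\ast})\big)\ \big|\ X_0\subseteq X\text{ a separable subspace}\big\}.
\]
By Proposition~\ref{rho}, $a(T)>0$ if $T$ is non-Asplund, and $a(Id_X)=1$ if $X$ is non-Asplund.

\begin{theorem}
For a tree $\tee$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Sigma_\tee$ factors through every non-Asplund operator;
\item[(ii)] $\Sigma_\tee$ factors through $Id_{JT}$;
\item[(iii)] $\tee$ is countable and has height less than $\omega^\omega$.
\end{itemize}
If $\tee$ is countable and has height at most $\omega^n$, where $1\leq n<\omega$, and $T$ is non-Asplund, then
\begin{equation}\label{factor}
\inf\{\|U\|\,\|V\|\mid VTU=\Sigma_\tee\}\leq n/a(T).
\end{equation}
Equality holds if $n=1$ and $\tee$ has uncountably many branches.

The operator $\Sigma_\tee$ is a universal non-Asplund operator if and only if (iii) holds and $\tee$ has uncountably many branches. For rooted Hausdorff $\tee$, the same condition is necessary and sufficient for $\sigma_\tee$ to be universal among the non-Asplund operators with separable codomain.
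\end{theorem}

\begin{proof}
Let $0<c<a(T)/n$. Choose a separable subspace $X_0\subseteq X$ such that the weak$^\ast$-compact metrisable set $K=(T|_{X_0})^\ast(B_{Y^\ast})$ satisfies $\rho(K)>nc$. Corollary~\ref{alltrees} gives a $c$-system for $(Id_{X_0},K)$ over $\tee$. Write $z_t^\ast=(T|_{X_0})^\ast y_t^\ast$ with $y_t^\ast\in B_{Y^\ast}$, and put
\[
Ue_t=w_t/c,\qquad Vy=(\langle y_t^\ast,y\rangle)_{t\in\tee}.
\]
Then $VTU=\Sigma_\tee$ and $\|U\|\,\|V\|\leq1/c$. This proves (\ref{factor}), and hence (iii)$\Rightarrow$(i). Since $JT$ is non-Asplund, (i)$\Rightarrow$(ii).

Conversely, a factorisation $VTU=\Sigma_\tee$ gives a $c$-system for $(T,B_{Y^\ast})$ with $c=(\|U\|\,\|V\|)^{-1}$. Indeed, take $w_t=Ue_t/\|U\|$, let $z_t^\ast$ be the $t$-th coordinate of $V/\|V\|$, and for a limit path $p$ let $z_p^\ast$ be a weak$^\ast$ cluster point of $(z_t^\ast)_{t\in p}$. If $\tee$ is countable and has uncountably many branches, then Proposition~\ref{converse}, applied to the restriction of $T$ to $[w_t\mid t\in\tee]$, gives $c\leq a(T)$. This proves the assertion of equality.

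If $T=Id_{JT}$, the vectors $w_t$ are at mutual distance at least $c$ in a separable space, so $\tee$ is countable. Proposition~\ref{jt} shows that its height is less than $\omega^\omega$. Thus (ii)$\Rightarrow$(iii).

Now let $\tee$ be countable. The range of $\Sigma_\tee^\ast$ contains the indicator function of every branch. So if there are uncountably many branches, then $\Sigma_\tee$ is non-Asplund, and so is $\sigma_\tee$ when $\tee$ is rooted. If there are only countably many branches, then $\tbar$ is countable, because every other path has the form $\tee[\prec t]$. After adding a root if necessary, we see that both operators factor through the space of continuous functions on a countable compact space. They are therefore Asplund. This proves the characterisation for $\Sigma_\tee$.

If $\sigma_\tee$ is universal among the non-Asplund operators with separable codomain, then it factors through $Id_{JT}$, so (iii) holds. The preceding paragraph then shows that $\tee$ has uncountably many branches. For the converse, let $T:X\longrightarrow Y$ be non-Asplund with $Y$ separable. Theorem~\ref{main} gives a continuous $c$-system for $(T,B_{Y^\ast})$ over $\tee$ for some $c>0$. The operators defined by $Ue_t=w_t/c$ and $(Vy)(p)=\langle z_p^\ast,y\rangle$ satisfy $VTU=\sigma_\tee$.
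\end{proof}

\end{document}
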